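# Degenerations of generic algebras in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaygorodov and Volkov determined all degenerations of 2-dimensional algebras over an algebraically closed field. In every dimension and characteristic, we determine all degenerations of every algebra in an explicit dense open set. For such an algebra A, we have A → B if and only if an ascending filtration of A and a descending filtration of B have isomorphic associated graded algebras. The Kaygorodov–Volkov degeneration graph follows in a few lines, and in dimension 3 we obtain a complete explicit list. We also give a formula for the degree of the orbit closure, which is 3752 for a general 3-dimensional algebra. The same formula gives the degree of the linear orbit of a general hypersurface of degree at least 3, in any dimension.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of arbitrary characteristic, $n\ge2$, and $G=GL_n(k)$. Algebras need not satisfy any identity. The tables $(c_{ij}^l)$ of structure constants form the space $\mathcal A_n=k^{n^3}$. For $g\in G$, let $g\mu$ be the table of $\mu$ in the basis $e_i'=\sum_jg_{ij}e_j$.

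We write $A\to B$ if $B$ lies in the Zariski closure of the orbit of $A$. The degeneration is *proper* if $A\not\cong B$. It is *primary* if it is proper and is not a composite of two proper degenerations. The *boundary* of an orbit is its complement in its closure. "General" means "in a suitable dense open set".

### Previous results

Kaygorodov and Volkov [KV] found all degenerations in $\mathcal A_2$. For $n\ge3$, the known descriptions concern proper subvarieties of $\mathcal A_n$; see the survey [KKP]. In dimension 3 these include complex anticommutative algebras [IKV] and complex nilpotent algebras [FKKV]. Most recently, Bermejo Valdés [B] treated degenerations between real or complex 3-dimensional unital algebras. To my knowledge, the degenerations of a general algebra have not been described for any $n\ge3$.

For arbitrary representations, Popov [P] gave an algorithm that decides whether one given orbit lies in the closure of another. Biaggi, Chang, Draisma and Rupniewski [BCDR] proved a necessary condition, their generalised Hilbert–Mumford criterion.

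Degrees of orbit closures are known in characteristic zero for representations of $GL_2$ [D], for plane curves [AF], and for general cubic surfaces [BTW, DPT]. I know of no earlier formula for general algebras or general hypersurfaces in arbitrary dimension.

### New results

A *type* is a vector $a=(a_1\le\dots\le a_n)\in\mathbb Z^n$.

- An *ascending filtration of type $a$* consists of the spaces $F_s=\langle e_i:a_i\le s\rangle$, for some basis $(e_i)$, subject to $F_sF_t\subset F_{s+t}$.
- A *descending filtration of type $a$* consists of the spaces $F^s=\langle e_i:a_i\ge s\rangle$, for some basis, subject to $F^sF^t\subset F^{s+t}$.

Each has an associated graded algebra. Put
$$f(a)=\#\{(i,j):a_i<a_j\},\qquad r(a)=\#\{(i,j,l):a_i+a_j<a_l\}.$$
The ascending filtrations of $A$ of type $a$ form a closed subset $Z_a(A)$ of a flag variety of dimension $f(a)$. This subset is locally defined by $r(a)$ equations.

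**Definition.** $A$ is *regular* if every $Z_a(A)$ is empty or has dimension $f(a)-r(a)$.

**Theorem A.**

1. The regular algebras form a dense open subset of $\mathcal A_n$.
2. Let $A$ be regular and $B$ arbitrary. Then $A\to B$ if and only if $A$ has an ascending filtration and $B$ has a descending filtration with $\operatorname{gr}A\cong\operatorname{gr}B$ as graded algebras.
3. A regular algebra has an ascending filtration of type $a$ if and only if $\prod_{a_i+a_j<a_l}(x_i+x_j-x_l)$ is nonzero modulo the ideal of $\mathbb Q[x_1,\dots,x_n]$ generated by the elementary symmetric polynomials.

Only the signs of the numbers $a_i+a_j-a_l$ matter, so finitely many types suffice. The necessity in (2) is the criterion of [BCDR]. The sufficiency is new.

Let $ke$ be a 1-dimensional subalgebra of $A$, with $e^2=\varepsilon e$. Left and right multiplication by $e$ induce operators $\lambda_e,\rho_e$ on $M=A/ke$. For $m\in M$, let $S(A,e,m)$ be the space $ke\oplus M$ with the product
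$$e^2=\varepsilon e+m,\qquad ex=\lambda_ex,\qquad xe=\rho_ex,\qquad xy=0\qquad(x,y\in M).$$

**Theorem B.** Let $n\ge3$.

1. A regular algebra $A$ has finitely many 1-dimensional subalgebras. Its non-nilpotent proper degenerations are exactly the algebras $S(A,e,m)$. Its nilpotent degenerations are those given by Theorem A with $a_1>0$.
2. A general algebra has exactly $2^n-1$ non-nilpotent proper degenerations up to isomorphism, and all of them are primary.
3. If $n\ge4$, a general algebra has infinitely many primary degenerations up to isomorphism.

**Theorem C.** A 3-dimensional algebra $A$ is regular if and only if it has no 2-dimensional subalgebra and, for every subalgebra $ke$, the operators $\lambda_e,\rho_e$ have no common eigenvector. In that case its proper degenerations are exactly the algebras $S(A,e,m)$ and all 3-dimensional nilpotent algebras.

A general 3-dimensional algebra has exactly eight primary degenerations. They are the seven algebras $S(A,e,0)$ and the algebra $N$ whose nonzero products are $e_1^2=e_2$ and $e_2e_1=e_2^2=e_3$.

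**Theorem D**, stated in §6, gives the degree of the orbit closure of every regular algebra. It also gives a numerical test for which types produce components of the boundary. In dimension 3 it yields
$$|\operatorname{Aut}A|\cdot\deg\overline{GA}=3752 .$$

Theorems A and D are proved for representations of $GL_n$. They therefore apply also to commutative, anticommutative and $m$-ary algebras, and to hypersurfaces.

For non-regular algebras of dimension $n\ge3$ we obtain a sufficient condition for degeneration (Proposition 2), but not a complete description. In dimension 2 all algebras are covered (§3).

## 2. The degeneration criterion

Let $W$ be a finite-dimensional rational representation of $G$. Put $t^a=\operatorname{diag}(t^{a_1},\dots,t^{a_n})$. Decompose $W=W_a^-\oplus W_a^0\oplus W_a^+$ by the sign of the weights of $t^a$, and write $w=w^-+w^0+w^+$ accordingly. Put $r(a)=\dim W_a^-$.

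The parabolic subgroup $P_a=\{g:\lim_{t\to0}t^agt^{-a}\text{ exists}\}$ preserves $W_a^0\oplus W_a^+$. For $v\in W$ define
$$Y_a(v)=\{g\in G:(gv)^-=0\},\qquad Z_a(v)=P_a\backslash Y_a(v),$$
$$\operatorname{Deg}_a(v)=G\cdot\{(gv)^0+w:\ g\in Y_a(v),\ w\in W_a^-\}.$$
The set $Z_a(v)$ is the zero locus of a section of the homogeneous bundle on $P_a\backslash G$ with fibre $W/(W_a^0\oplus W_a^+)$. So all its components have codimension at most $r(a)$. Call $v$ *regular* if every $Y_a(v)$ is empty or has codimension $r(a)$ in $G$.

For $W=\mathcal A_n$, the element $t^a$ multiplies $c_{ij}^l$ by $t^{a_i+a_j-a_l}$. Hence $g\in Y_a(\mu)$ exactly when the basis $g$ defines an ascending filtration, and then $(g\mu)^0$ is the table of the graded algebra. Likewise, the tables in $W_a^-\oplus W_a^0$ are those whose basis defines a descending filtration. Homogeneous bases of a graded algebra lift to bases adapted to the filtration. Therefore $\operatorname{Deg}_a(A)$ is the set of $B$ that satisfy the condition of Theorem A(2) with type $a$.

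**Proposition 1** ([BCDR]). For every $v\in W$ we have $\overline{Gv}\subset\bigcup_a\operatorname{Deg}_a(v)$.

*Proof.* Write $w\in\overline{Gv}$ as $\lim_{t\to0}\gamma(t)v$ with $\gamma\in GL_n(k((t)))$. By the Smith normal form, $\gamma=h(t)^{-1}t^ag(t)$ with $g,h\in GL_n(k[[t]])$ and $a$ a type. Then $t^ag(t)v$ tends to $h(0)w$. Comparing weight components gives
$$(g(0)v)^-=0,\qquad (h(0)w)^+=0,\qquad (g(0)v)^0=(h(0)w)^0.\qquad∎$$

**Proposition 2.** Let $v\in W$ be arbitrary, and suppose that $Y_a(v)$ has codimension $r(a)$ at a point $g_0$. Then $(g_0v)^0+W_a^-\subset\overline{Gv}$.

*Proof.* Fix $w\in W_a^-$. The vector $t^{-a}w$ is a polynomial in $t$ that vanishes at $t=0$. Consider
$$C=\{(g,t)\in G\times\mathbb A^1:\ (gv)^-=t^{-a}w\}.$$
This set is defined by $r(a)$ equations and contains $(g_0,0)$. A component $C'$ through that point therefore has dimension at least $n^2+1-r(a)$. The fibre of $C$ over $t=0$ is $Y_a(v)$, which has dimension $n^2-r(a)$ at $g_0$. Hence $t\ne0$ on a dense subset of $C'$.

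The map
$$C'\to W,\qquad (g,t)\mapsto w+(gv)^0+t^a(gv)^+$$
is a morphism. For $t\ne0$ its value is $t^agv\in Gv$. So its value $w+(g_0v)^0$ at $(g_0,0)$ lies in $\overline{Gv}$. ∎

**Proof of Theorem A.** (1) The incidence variety $I_a=\{(z,v):z\in Z_a(v)\}$ is a vector bundle over $P_a\backslash G$. It is irreducible of dimension $\dim W+f(a)-r(a)$, and it is proper over $W$. The set of $v$ with nonempty fibre of dimension greater than $f(a)-r(a)$ is therefore closed and different from $W$. Only finitely many pairs $(P_a,W_a^-)$ occur, so the regular vectors form a dense open set.

(2) For regular $v$, Propositions 1 and 2 give
$$\overline{Gv}=\bigcup_a\operatorname{Deg}_a(v).\tag{1}$$

(3) Pull the bundle defining $Z_a(A)$ back to the full flag variety. The rational Chow ring of this variety is the stated quotient ring, and the top Chern class of the bundle is the stated product. If the section has no zeros, this class vanishes. Otherwise, by regularity, it is the class of a nonzero effective cycle on a projective variety, and so it is nonzero. ∎

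We will often use the following consequence of a dimension count.

**(∗)** Let $I\to\mathcal A_n$ be a morphism from an irreducible variety of dimension $n^3$, and let $I'\subset I$ be nonempty and open. Then the whole fibre over a general algebra lies in $I'$.

## 3. Dimension two

We recover the degeneration theorem of [KV]. Let $R(\varepsilon,\beta,\gamma;m)$ be the algebra
$$e_1^2=\varepsilon e_1+me_2,\qquad e_1e_2=\beta e_2,\qquad e_2e_1=\gamma e_2,\qquad e_2^2=0.$$
These are the algebras with a 1-dimensional ideal of square zero.

An ascending filtration with $a_1<0$ provides such an ideal, spanned by its first basis vector. Conversely, such an ideal gives a filtration of type $(-1,0)$, for which $r=4>f=1$. If $a_1\ge0$, only $c_{11}^2$ can have negative weight. So $A$ is regular exactly when it has no such ideal and not every line is a subalgebra. There are three cases.

**(i) $A$ is regular.** Apply (1) to the types $(0,c)$ and to the types with $a_1>0$. The proper degenerations are the algebras $S(A,e,m)=R(\varepsilon,\lambda_e,\rho_e;m)$ and the nilpotent algebras $R(0,0,0;m)$.

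**(ii) $A=R(\varepsilon,\beta,\gamma;m)$.** In the basis $se_1+s'e_2,\ ue_2$ the table becomes
$$R\big(s\varepsilon,s\beta,s\gamma;\ (s^2m+ss'(\beta+\gamma-\varepsilon))/u\big).$$
These base changes form a Borel subgroup, and the $G$-saturation of a closed Borel-stable set is closed. So the degenerations are the algebras $R(s\varepsilon,s\beta,s\gamma;m')$ with $s\in k$. Here $m'=0$ if $m=\beta+\gamma-\varepsilon=0$, and $m'$ is arbitrary otherwise.

**(iii) Every line is a subalgebra.** Then $x^2=\ell(x)x$ with $\ell$ linear. The product $xy-\ell(x)y$ is alternating, so $xy=\phi(x)y+\psi(y)x$ for some linear forms $\phi,\psi$. If they are dependent, then $A\cong R(\beta+\gamma,\beta,\gamma;0)$, which is case (ii). The independent pairs form a single dense orbit in the space of pairs. This algebra therefore degenerates properly exactly to the algebras $R(\beta+\gamma,\beta,\gamma;0)$.

In the notation of [KV], the last algebra is $\mathbf E_4$, and
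$$\mathbf A_1(\alpha)=R(1,\alpha,1-\alpha;1),\quad \mathbf A_2=R(0,1,-1;1),\quad \mathbf A_3=R(0,0,0;1),\quad \mathbf B_3=R(0,1,-1;0),$$
$$\mathbf B_2(\alpha)\cong R(0,\alpha,1-\alpha;0),\quad \mathbf D_2(\alpha,\beta)=R(1,\alpha,\beta;0),\quad \mathbf E_5(\alpha)\cong R(1,\alpha,1-\alpha;0).$$
The remaining nine families, which are those of level three, are exactly the regular algebras.

Some hypothesis on $A$ is needed in Theorem A(2). Indeed, $\mathbf A_1(\alpha)\in\operatorname{Deg}_{(0,1)}(\mathbf E_4)$, but $\mathbf E_4\not\to\mathbf A_1(\alpha)$.

## 4. Proof of Theorem B

Let $n\ge3$. Consider two conditions on $A$.

- **(H1)** $A$ has no subalgebra of dimension $d$ with $2\le d\le n-1$.
- **(H2)** For every subalgebra $ke$, no proper nonzero subspace of $A/ke$ is invariant under both $\lambda_e$ and $\rho_e$.

**Lemma 3.** Regular algebras satisfy (H1) and (H2). If $A$ satisfies (H1) and (H2), then the type $a$ of any ascending filtration of $A$ is $0$, or is $(0,c,\dots,c)$ with $c>0$, or has $a_1>0$.

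*Proof.* A subalgebra of dimension $d$ gives a filtration whose type has $d$ zeros and $n-d$ ones. For $2\le d<n$ we have $r=d^2(n-d)>d(n-d)=f$.

An invariant subspace of $A/ke$ of dimension $p\ge1$ and codimension $q\ge1$ gives a filtration whose type has one zero, $p$ ones and $q$ twos. Here $r=n-1+2pq>n-1+pq=f$. Both inequalities contradict regularity.

Now assume (H1) and (H2), and take a filtration with adapted basis $(e_i)$. If $a_1<0$, then $e_1^2=0$ and $e_1e_2,e_2e_1\in F_{a_2-1}\subset ke_1$. This contradicts (H2). If $a_1=0$, the subalgebra $F_0$ is $A$ or a line. In the second case $F_{a_2}/F_0$ is a nonzero invariant subspace, so $F_{a_2}=A$. ∎

**Proof of B(1).** For $a=(0,c,\dots,c)$ we have $r(a)=f(a)=n-1$. So the set $Z_a(A)$ of 1-dimensional subalgebras is finite.

For this type the constants of negative weight are the $c_{11}^l$ with $l\ge2$. Those of weight zero are $c_{11}^1$ and the $c_{1j}^l,c_{j1}^l$ with $j,l\ge2$. Thus $\operatorname{Deg}_a(A)$ consists of the algebras $S(A,e,m)$.

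These algebras violate (H1), so they are not isomorphic to $A$. They are not nilpotent, since otherwise the ideal $M$ would contain a nonzero vector killed by $\lambda_e$ and $\rho_e$, contrary to (H2).

The type $0$ gives $A$ itself, which is not nilpotent by (H1). An algebra with a descending filtration with $a_1>0$ is nilpotent. Now apply (1) and Lemma 3. ∎

The next lemma collects standard facts; see [KT] for the count of idempotents. We include a proof valid in every characteristic.

**Lemma 4.** A general algebra has exactly $2^n-1$ subalgebras of dimension 1. Each is spanned by an idempotent $e$ with $\lambda_e+\rho_e-1$ invertible, and the traces $\operatorname{tr}\lambda_e$ are pairwise distinct. The automorphism group scheme is trivial.

*Proof.* The algebras with one marked 1-dimensional subalgebra form a vector bundle over $\mathbb P^{n-1}$. Those with two distinct marked subalgebras form a vector bundle over the space of pairs of distinct lines. Both total spaces are irreducible of dimension $n^3$.

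The conditions on $e$ and on the traces are open. The first holds for the algebra whose only nonzero product is $e_1^2=e_1$. The second holds for the algebra whose nonzero products are $e_1^2=e_1$ and $e_2^2=e_1e_2=e_2$. By (∗), both hold throughout a general algebra.

The subalgebras $ke$ are the zeros of the section $x\mapsto x^2\bmod x$ of $(A/\mathcal O(-1))\otimes\mathcal O(2)$ on $\mathbb P^{n-1}$. Its derivative at $ke$ is $\lambda_e+\rho_e-1$, so the zeros are simple. Their number is the coefficient of $h^{n-1}$ in $(1+2h)^n/(1+h)$, which is $2^n-1$.

An automorphism preserves the traces, so it fixes every idempotent. A derivation $D$ satisfies $De=e(De)+(De)e$. Reducing modulo $ke$ gives $De\in ke$, and then $De=2De$, so $De=0$. The idempotents generate $A$ by (H1). Hence there are no nontrivial automorphisms and no nonzero derivations. ∎

**Proof of B(2).** Take $A$ regular and as in Lemma 4. Replacing $e$ by $e+x$, where $(\lambda_e+\rho_e-1)x=-m$, shows that $S(A,e,m)\cong S(A,e,0)$.

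In $S(A,e,0)$, the element $e$ is the only nonzero idempotent, and $M$ is the set of elements of square zero. So $\operatorname{tr}\lambda_e$ is an isomorphism invariant, and the $2^n-1$ algebras are pairwise non-isomorphic. By (H2) and Schur's lemma, each has automorphism group $k^*$. Their orbits thus have dimension $n^2-1$, so the degenerations are primary. ∎

For the last part we use the type $b=(1,2,\dots,2,4)$. A filtration of this type is a line $L$ inside a hyperplane $H$ with $LH+HL\subset H$. We have $r(b)=f(b)=2n-3$.

**Lemma 5.** Every algebra has an ascending filtration of type $b$. For general $A$, the set $\operatorname{Deg}_b(A)$ has dimension $n^2-1$.

*Proof.* The flags $L\subset H$ form a divisor of class $p+q$ in $\mathbb P^{n-1}\times\mathbb P^{n-1}$, where $q=c_1(L^*)$ and $p=c_1(A/H)$. The bundle defining $Z_b$ has a filtration whose quotients are $(L^*)^{\otimes2}\otimes A/H$ and two copies of $(H/L)^*\otimes L^*\otimes A/H$.

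Write $h_m$ for the complete homogeneous symmetric polynomial. Since $c((H/L)^*)=1/((1+q)(1-p))$, the top Chern number of the bundle is the coefficient of $(pq)^{n-1}$ in
$$(p+q)(p+2q)\,h_{n-2}(p+q,-q,p)^2.\tag{2}$$
The polynomials $g_m=h_m(p+q,-q)$ satisfy $g_0=1$, $g_1=p$ and $g_m=p(p+q)^{m-1}+q^2g_{m-2}$. So they have nonnegative coefficients, and $h_{n-2}(p+q,-q,p)=\sum_{m\le n-2}p^{n-2-m}g_m$ is coefficientwise at least $p(p+q)^{n-3}$. Hence (2) is coefficientwise at least $p^2(p+q)^{2n-4}$. The Chern number is therefore positive, and $Z_b(A)\ne\varnothing$. For $n=3$ the Chern number is 8.

A graded algebra of type $b$ is a space $ke_1\oplus M\oplus ke_n$ with $e_1^2=u\in M$ and $xy=\beta(x,y)e_n$ for $x,y\in M$. Consider the following open condition: $\beta$ is nondegenerate, and $u$ is a cyclic vector for the operator $\Phi$ defined by $\beta(y,x)=\beta(x,\Phi y)$.

This condition can be met. Take for $\beta$ a sum of blocks $\left(\begin{smallmatrix}0&1\\ \alpha_i&0\end{smallmatrix}\right)$ with general $\alpha_i$, together with at most one block $(1)$. Then $\Phi$ has distinct eigenvalues. By (∗) applied to $I_b$, a general $A$ has a filtration whose graded table $w_0$ satisfies the condition.

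Suppose a graded automorphism of $w_0$ multiplies $e_1$ by $s$. On $M$ it preserves $\beta$ up to a scalar, so it commutes with $\Phi$. It multiplies $u$ by $s^2$. It therefore acts by $s^2$ on $M$ and by $s^4$ on $e_n$. So the orbit of $w_0$ under the Levi subgroup $K=P_b\cap P_{-b}$ has dimension $\dim K-1=n^2-2f(b)-1$.

The set $\Theta=Kw_0+W_b^-$ lies in $\operatorname{Deg}_b(A)$, is $P_{-b}$-stable, and has dimension $n^2-f(b)-1$. For $B\in\Theta$, the annihilator of $B$ is $ke_n$, and the annihilator of $B/ke_n$ is the image of $M$. So the descending filtration of $B$ is intrinsic. Hence any $g\in G$ that maps a point of $\Theta$ into $\Theta$ lies in $P_{-b}$, and
$$\dim G\Theta=f(b)+\dim\Theta=n^2-1.$$
Finally, $\operatorname{Deg}_b(A)$ lies in the boundary of $GA$, which has dimension at most $n^2-1$. ∎

**Proof of B(3).** The closure of $G\Theta$ is an irreducible component of the boundary of $GA$. For $B\in\Theta$ we have $B^2=\langle u,e_n\rangle$. For every linear form $\phi$ vanishing on $B^2$, the map $x\mapsto x+\phi(x)e_n$ is an automorphism. So $\dim\operatorname{Aut}B\ge n-2\ge2$, and this component has no dense orbit.

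If there were only finitely many primary degenerations, the boundary would be the union of their orbit closures. Every component would then have a dense orbit, a contradiction. ∎

## 5. Proof of Theorem C

For $n=3$ the two conditions of the theorem are (H1) and (H2). They are necessary for regularity by Lemma 3. Assume now that they hold.

By Lemma 3, only types with $a_1\ge0$ need to be checked. We compute codimensions on the 3-dimensional variety of full flags $L\subset H$. The constants of negative weight are among $c_{11}^2,c_{11}^3,c_{12}^3,c_{21}^3,c_{22}^3$.

If $c_{22}^3$ has negative weight, the equations force $H$ to be a subalgebra, so the locus is empty. If both $c_{11}^2$ and $c_{12}^3$ have negative weight, they force $L$ to be a subalgebra with $H/L$ invariant, so the locus is again empty. Three nontrivial systems remain.

*The system $c_{11}^2=c_{11}^3=0$.* We must show that there are finitely many subalgebras $ke$. On a projective curve of them, $\det(\lambda_e\rho_e-\rho_e\lambda_e)$ is a section of $\mathcal O(4)$, so it vanishes somewhere. Two $2\times2$ matrices with singular commutator have a common eigenvector, as one sees by putting one of them in Jordan form. This contradicts (H2).

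*The system $c_{11}^3=0$.* Some line is not a subalgebra, so this equation does not hold identically.

*The system $c_{11}^3=c_{12}^3=c_{21}^3=0$.* On this locus $c_{11}^2\ne0$ by (H2), and $c_{22}^3\ne0$ by (H1). Multiplication thus gives isomorphisms of line bundles $L^{\otimes2}\cong H/L$ and $(H/L)^{\otimes2}\cong A/H$. The product $L\otimes H/L\otimes A/H$ is trivial. So all three bundles have degree zero on any projective curve in the locus, which is impossible for a curve in the flag variety. Hence the locus is finite.

Thus $A$ is regular. By Lemma 5 it has a filtration of type $(1,2,4)$, and we have just seen that $c_{11}^2c_{22}^3\ne0$ for it. By (1) and rescaling, $A$ degenerates to every table in
$$U=\{c:\ c_{ij}^l=0\text{ unless }l>\max(i,j)\}$$
with $c_{11}^2c_{22}^3\ne0$. These tables are dense in $U$, and every nilpotent algebra has a table in $U$. Together with Theorem B(1), this gives the list of degenerations.

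It remains to find the primary ones. The orbit of $N$ is dense among the nilpotent algebras. This is known over $\mathbb C$ [FKKV], and the following argument works over $k$. Take a table in $U$ with $c_{11}^2c_{22}^3(c_{21}^3-c_{12}^3)\ne0$. Replace $e_1$ by $e_1-(c_{12}^3/c_{22}^3)e_2$, then $e_2$ by $e_1^2$, and then $e_3$ by $e_2^2$. Now $e_1e_2=0$ and $e_2e_1=\gamma e_3$ with $\gamma\ne0$. The basis $\gamma e_1,\gamma^2e_2,\gamma^4e_3$ gives $N$.

So $N$ is the only nilpotent algebra that can be a primary degeneration of $A$. Its orbit has dimension 8 by Lemma 5, so it is one. Theorem B(2) supplies the other seven. ∎

## 6. The degree of the orbit closure

Let $W$ be a representation of $G$ on which a scalar $t$ acts by $t^d$, with $d\ge1$. For $\mathcal A_n$ we have $d=1$. Orbit closures are then cones, and their degree means the degree of the projectivisation. We regard the weights $\chi$ of $W$ as linear forms in $n$ variables and list them with multiplicity. For $\mathcal A_n$ they are the $n^3$ forms $x_i+x_j-x_l$.

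Cut the chamber $\{a_1\le\dots\le a_n\}\subset\mathbb R^n$ by the hyperplanes $\chi=0$, and refine the result to a unimodular fan $\Sigma$. We identify rays with their primitive generators. The rays $a$ of a maximal cone $\sigma$ form a basis of $\mathbb Z^n$; let $(m_{\sigma,a})$ be the dual basis. Put
$$\Phi_\sigma(x,y)=\frac{\prod_{\chi|_\sigma\le0}\chi(x)\ \prod_{\chi|_\sigma\ge0}\chi(y)}{\prod_{i<j}(x_i-x_j)(y_j-y_i)\ \prod_{a}m_{\sigma,a}(y-x)},$$
$$\Psi=\operatorname{Sym}\sum_\sigma\Phi_\sigma,\qquad \Psi_a=\operatorname{Sym}\sum_{\sigma\ni a}m_{\sigma,a}(y-x)\,\Phi_\sigma .$$
Here $\sigma$ runs over maximal cones, and Sym is the sum over all permutations of the $x_i$ and, independently, of the $y_i$.

**Theorem D.** The functions $\Psi$ and $\Psi_a$ are polynomials. Let $\delta$ and $\delta_a$ be their values at $x=0$, $y=(1/d,\dots,1/d)$. Let $v\in W$ be regular.

1. The stabiliser $G_v$ is finite if and only if $\delta\ne0$. In that case $|G_v|\cdot\deg\overline{Gv}=\delta$, where $|G_v|$ is the order of the group scheme.
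2. We have $\delta_a\ge0$, with strict inequality if and only if $\dim\operatorname{Deg}_a(v)=n^2-1$.
3. If $G_v$ is finite, the boundary of $Gv$ is the union of the sets $\overline{\operatorname{Deg}_a(v)}$ over the rays $a$ with $\delta_a>0$.

For $W=\mathcal A_n$ with $n\ge3$, Lemma 4 then shows that $\delta$ is the degree of the general orbit closure. It follows that every regular algebra has a finite automorphism group. For forms of degree $d\ge3$, part (1) gives the degree of the linear orbit of a general hypersurface in $\mathbb P^{n-1}$.

The proof uses limits of graphs of linear maps, an idea familiar from Neretin's "hinges" [N].

*Proof.* **Step 1: a compactification.** Let $T$ be the diagonal torus, and let $U^-,U^+$ be the lower and upper unitriangular groups. We use the toroidal embedding $X$ of $G$ attached to $\Sigma$ [BK, §6.2]. It has the following properties.

- $X$ is smooth and complete, and the action $(h,g)\gamma=h\gamma g^{-1}$ of $G\times G$ extends to it.
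- $X$ contains the toric variety $T_\Sigma$, and $(u,z,u')\mapsto uzu'$ identifies $U^-\times T_\Sigma\times U^+$ with an open subset $X_0$.
- The $G\times G$-orbits correspond to the cones of $\Sigma$. They are the orbits of the points $z_a=\lim_{t\to0}t^a$, where $a$ is a type.
- The orbit closures $D_a$ attached to the rays are divisors with union $X\setminus G$. On $X_0$ they correspond to the toric divisors.

Gaussian elimination over $k((t))$, always pivoting on an entry of least valuation, shows that the translates of $X_0$ by pairs of permutation matrices cover $X$. So the $T\times T$-fixed points of $X$ are the corresponding translates of the fixed points $z_\sigma\in T_\Sigma$.

Write $y$ for the characters of the left torus and $x$ for those of the right torus. The tangent weights at $z_\sigma$ are
$$y_j-y_i,\qquad x_i-x_j\quad(i<j),\qquad m_{\sigma,a}(y-x).$$
The tangent weights at a translate determine both permutations, so the translates are distinct.

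**Step 2: a vector bundle.** Send $\gamma\in G$ to its graph $\{(w,\gamma w)\}\subset W\oplus W$. This map to the Grassmannian is equivariant for the action $(h,g)(w,w')=(gw,hw')$.

Choose a basis of weight vectors $w_\chi$. The graph of $z\in T$ has a basis consisting of the vectors $(w_\chi,\chi(z)w_\chi)$ with $\chi|_\sigma\ge0$ and $(\chi(z)^{-1}w_\chi,w_\chi)$ with $\chi|_\sigma\le0$. These remain regular and independent on the toric chart of $\sigma$. So the map extends to $T_\Sigma$, and by equivariance to $X_0$ and then to $X$.

We obtain an equivariant subbundle $\mathcal S\subset X\times(W\oplus W)$ with
$$\mathcal S_{z_a}=\{(w^0+w^+,\ w^0+w^-):w\in W\}.$$
Let $\mathcal Q$ be the quotient bundle, of rank $\dim W$. Its weights at $z_\sigma$ are the factors in the numerator of $\Phi_\sigma$.

The localisation formula [EG] states that the equivariant integral of a class over a smooth complete variety with finitely many fixed points is the sum of its restrictions to those points, each divided by the product of the tangent weights. It gives
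$$\Psi=\int_Xc_{\rm top}(\mathcal Q),\qquad \Psi_a=\int_X[D_a]\,c_{\rm top}(\mathcal Q).$$
In particular, $\Psi$ and $\Psi_a$ are polynomials.

**Step 3: the graph of the orbit map.** Let
$$\Gamma=\{(z,w)\in X\times W:(v,w)\in\mathcal S_z\}.$$
This is the zero scheme of a section of the pullback of $\mathcal Q$, and the section is invariant under the left copy of $G$. Every component of $\Gamma$ has dimension at least $n^2$. Over $G$, the scheme $\Gamma$ is the graph of $\gamma\mapsto\gamma v$.

Let $O$ be the orbit of $z_a$. The map $G\times G\to O$, $(h,g)\mapsto h^{-1}z_ag$, has fibres of dimension $2n^2-\dim O$. The pullback of $\Gamma$ along it is
$$\{(h,g,w):\ g\in Y_a(v),\ hw\in(gv)^0+W_a^-\}.$$
By regularity this set is empty or has dimension $n^2+(n^2-r(a))+r(a)=2n^2$. So the part of $\Gamma$ over $O$ is empty or has dimension $\dim O$. Its image under the projection $\pi:X\times W\to W$ is $\operatorname{Deg}_a(v)$.

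It follows that no component of $\Gamma$ lies over $X\setminus G$. Thus $\Gamma$ is irreducible, generically reduced and of the expected codimension. Hence $[\Gamma]=c_{\rm top}(\mathcal Q)$, equivariantly for the left torus.

**Step 4: pushing forward.** The map $\pi$ is proper, and $\pi_*[\Gamma]=\Psi(0,y)$ in $A_T^*(W)=\mathbb Z[y]$. As a cycle, $\pi_*[\Gamma]$ is $|G_v|\,[\overline{Gv}]$ if $G_v$ is finite, and zero otherwise.

Restrict to the scalar torus, with standard character $\xi$. A cone of codimension $c$ and degree $e$ then has class $e(d\xi)^c$. So evaluation at $y=(1/d,\dots,1/d)$ returns the degree. This proves (1).

For a ray $a$, the cycle $D_a\cdot[\Gamma]$ is effective. Its support $\Gamma\cap(D_a\times W)$ is empty or of pure dimension $n^2-1$. By Step 3, the part over the open orbit of $D_a$ is dense in this support, so the image of the support is $\overline{\operatorname{Deg}_a(v)}$. The pushforward of the cycle has degree $\delta_a$. This proves (2).

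Suppose $G_v$ is finite. Then $G\to Gv$ is finite, so the graph of the orbit map is closed in $\Gamma\cap\pi^{-1}(Gv)$. It is also dense, so it is the whole of this set. The boundary of $Gv$ is therefore the union of the sets $\overline{\operatorname{Deg}_a(v)}$ over all rays $a$. The orbit $Gv$ is affine, so its boundary has pure dimension $n^2-1$. By (2), the rays with $\delta_a=0$ can be omitted. This proves (3). ∎

Put $|a|=\sum_i a_i$. For every maximal cone we have $\sum_a|a|\,m_{\sigma,a}(z)=z_1+\dots+z_n$. Hence
$$\frac nd\,\delta=\sum_a|a|\,\delta_a.\tag{3}$$

## 7. The degree in dimension three

**Corollary E.** Every regular 3-dimensional algebra satisfies $|\operatorname{Aut}A|\cdot\deg\overline{GA}=3752$, where $|\operatorname{Aut}A|$ is the order of the group scheme. The orbit closure of a general 3-dimensional algebra has degree 3752.

*Proof.* For a power series $F(x)$, the symmetrisation of $F/\prod_{i<j}(x_i-x_j)$ at $x=0$ is the integral of $F$ over the flag variety, normalised by $\int x_1^2x_2=1$. Similarly, the symmetrisation in $y$ at $y=(1,1,1)$ is computed by substituting
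$$y=(1-q,\ 1+q-p,\ 1+p)$$
and integrating the cubic part, with $\int p^3=\int q^3=0$ and $\int p^2q=\int pq^2=1$.

A cone with more than three negative weights contributes zero, because its numerator has degree greater than 3 in $x$. Write $a_1a_2a_3$ for $(a_1,a_2,a_3)$. The cells of the arrangement with at most three negative weights are the following; compare §5.

| Constants of negative weight | Rays |
|---|---|
| none | 111, 112, 122 |
| $c_{11}^3$ | 112, 122, 123 |
| $c_{11}^2,\ c_{11}^3$ | 122, 123, 011 |
| $c_{11}^3,\ c_{12}^3,\ c_{21}^3$ | 112, 123, 124 |

All four cones are unimodular, so $\Sigma$ can be chosen to contain them [CLS, Theorem 11.1.9].

For $a=111,112,122,123$, the space $W_a^-\oplus W_a^0$ has dimension at most 4 and is stable under a Borel subgroup. So $\dim\operatorname{Deg}_a\le7$, and $\delta_a=0$. By (3),
$$3\delta=7\delta_{124}+2\delta_{011}.$$

**The ray 124.** The other two dual basis forms of its cone are $2z_1-z_2$ and $2z_2-z_3$. The $x$-integral of $(2x_1-x_3)(x_1+x_2-x_3)^2$ is 8. The product of all the $\chi(y)$ is symmetric and equals 1 at $y=(1,1,1)$, so we may divide by it. This gives
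$$\delta_{124}=8\int\frac1{(2y_1-y_2)(2y_1-y_3)(y_1+y_2-y_3)^2(2y_2-y_3)}=8\int h_3(3q-p,\ p+2q,\ 2p,\ 2p,\ 3p-2q).$$
Let $s_i$ be the power sums of these five linear forms. Then $s_1=7p+3q$ and $s_2=19p^2-14pq+17q^2$, and
$$\int s_1^3=630,\qquad\int s_1s_2=36,\qquad\int s_3=-18.$$
Since $h_3=(s_1^3+3s_1s_2+2s_3)/6$, we get $\delta_{124}=8\cdot117=936$.

**The ray 011.** The other two dual basis forms are $z_1+z_2-z_3$ and $z_3-z_2$. In the Chow ring, $(2x_1-x_2)(2x_1-x_3)=7x_1^2$, and $\int x_1^2F$ is the coefficient of $h$ in $F(0,h,-h)$. With $\theta=y_3-y_2$, the $x$-integral is therefore $7\varphi(\theta)$, where
$$\varphi(\theta)=\frac2{\theta(y_1-\theta)^2}-\frac2{\theta^2(y_1-\theta)}.$$
Symmetrising in $y_2,y_3$ replaces $\varphi$ by
$$\frac{\varphi(\theta)-\varphi(-\theta)}\theta=\frac8{(y_1^2-\theta^2)^2}.$$
What remains is an integral over $\mathbb P^2$, with $\int q^2=1$. There $y_1=1-q$, while $y_2-1$ and $y_3-1$ have sum $q$ and product $q^2$. Thus
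$$y_1^2-\theta^2=1-2q+4q^2,\qquad(2y_1-y_2)(2y_1-y_3)=1-5q+7q^2,$$
and
$$\delta_{011}=56\int\frac1{(1-2q+4q^2)^2(1-5q+7q^2)}=56\cdot42=2352.$$

Therefore $\delta=(7\cdot936+2\cdot2352)/3=3752$. Now apply Theorem D(1) and Lemma 4. ∎

For $n=2$ the same computation gives $2\delta=\delta_{01}=3\cdot4$, so $\delta=6$. This agrees with Deopurkar's value for quadratic self-maps of $\mathbb P^1$ [D].
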